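\documentclass[leqno, 11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Hecke eigenvalues over quadratic polynomials]{Hecke eigenvalues over quadratic polynomials: the exponent $2/3$ with a logarithmic saving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(n)$ be the normalized Fourier coefficients of a cusp form $f \in S_k(N,\chi)$, $k \geq 2$, and let $q \in \mathbb{Z}[x]$ be a quadratic polynomial with positive leading coefficient and discriminant $\Delta \neq 0$. We prove
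\begin{displaymath}
 \sum_{n \leq X} a(q(n)) \ll_{f,q} X^{2/3} (\log X)^{-1/5},
\end{displaymath}
unless $f$ involves a newform with complex multiplication by $\mathbb{Q}(\sqrt{\Delta})$. In that case the sum is $cX + O_{f,q}(X^{2/3}(\log X)^{1/100})$. The best previous error term for irreducible $q$ was $O(X^{3/4+\varepsilon})$. In mean square we obtain the exponent $1/2+\theta$, where $\theta \leq 7/64$ is a bound towards Selberg's eigenvalue conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The model case for averages of an arithmetic function along a quadratic polynomial is the divisor function. If $-h$ is not a square, then
\begin{equation}\label{div}
 \sum_{n \leq X} \tau(n^2+h) = c_1(h) X \log X + c_2(h) X + O(X^{2/3+\varepsilon}).
\end{equation}
This is due to Bykovski\u{\i} \cite{By}, after Hooley \cite{Ho} had obtained the exponent $8/9$. Both proofs open the convolution $\tau = \mathbf{1} \ast \mathbf{1}$. Coefficients of cusp forms have no such structure, and the results known for them have been weaker.

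Let $k \geq 2$, and let
\begin{equation}\label{f}
 f(z) = \sum_{n \geq 1} a(n) n^{(k-1)/2} e(nz) \in S_k(N,\chi)
\end{equation}
be a holomorphic cusp form, not necessarily an eigenform. We put $a(n)=0$ for $n \leq 0$. Let
\begin{equation}\label{q}
 q(x) = q_2x^2+q_1x+q_0 \in \mathbb{Z}[x], \qquad q_2>0, \qquad \Delta = q_1^2-4q_2q_0 \neq 0.
\end{equation}
For $k \geq 4$ and monic $q$, Blomer \cite{Bl} found a constant $c = c(f,q)$ such that
\begin{displaymath}
 E(X) := \sum_{n \leq X} a(q(n)) - cX
\end{displaymath}
is $O(X^{6/7+\varepsilon})$. Templier and Tsimerman \cite{TT} treated smoothed sums for general cusp forms on $\mathrm{GL}(2)$, uniformly in $\Delta$. For the sharp cutoff, the best result so far is the bound $E(X) \ll X^{3/4+\varepsilon}$ of Kuan, Lowry-Duda and Walker \cite{KLW}, valid for $k \geq 3$ and $q(x)=x^2+h$ with $h>0$. (Reducible polynomials lead to shifted convolution sums, for which the exponent $2/3+\varepsilon$ is classical, see e.g.\ \cite{Ju}.)

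In this paper we reach the exponent in \eqref{div} for all $f$ and $q$, and apart from one special situation we save in addition a power of $\log X$. Write $f$ as a linear combination of forms $g(dz)$ with $g$ a newform. We call the pair $(f,q)$ \emph{generic} if none of the newforms that occur has complex multiplication by $\mathbb{Q}(\sqrt{\Delta})$. This is automatic if $\Delta>0$, or if the discriminant of $\mathbb{Q}(\sqrt{\Delta})$ does not divide $N$. In particular every pair with $N=1$ is generic.

\begin{satz}\label{thm1}
Let $f$ and $q$ be as in \eqref{f} and \eqref{q}, and let $X \geq 2$.

{\rm a)} If $(f,q)$ is generic, then
\begin{displaymath}
 \sum_{n \leq X} a(q(n)) \ll_{f,q,\delta} \frac{X^{2/3}}{(\log X)^{\delta}} \qquad \text{for every } \delta < \frac12-\frac{8}{9\pi} = 0.2170\ldots
\end{displaymath}

{\rm b)} In all cases there is a constant $c=c(f,q)$ such that
\begin{displaymath}
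 \sum_{n \leq X} a(q(n)) = cX + O_{f,q}\big(X^{2/3}(\log X)^{1/100}\big).
\end{displaymath}
\end{satz}

There is a corresponding result for smooth weights. Let $\theta \in [0,7/64]$ be such that $|\Im t| \leq \theta$ for every cuspidal Laplace eigenvalue $1/4+t^2$ of a congruence subgroup. Kim and Sarnak \cite{KS} showed that one can take $\theta=7/64$, and Selberg's conjecture asserts that one can take $\theta=0$.

\begin{satz}\label{thm2}
Let $X \geq 2$ and $1 \leq P \leq X^{1/2}$. Suppose that $w$ is smooth, has support in $[X/2,2X]$, and satisfies $w^{(j)} \ll_j (P/X)^j$ for $j \geq 0$. Then, with $c$ as in Theorem \ref{thm1},
\begin{displaymath}
 \sum_n a(q(n))w(n) = c\int_0^\infty w(y)\,dy + O_{f,q}\big(X^{1/2+\theta}\log X + X^{1/2}P\big).
\end{displaymath}
\end{satz}

For comparison, the error term in \cite[Theorem 2]{Bl} is $(X^{1/2+\theta}P^{3/2-\theta}+X^{1/2}P^{5/2})X^{\varepsilon}$. It is conjectured that $E(X) \ll X^{1/2+\varepsilon}$, see \cite{KLW}. Our last result shows that in mean square this follows from Selberg's conjecture, and that the exponent $39/64$ holds unconditionally.

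\begin{satz}\label{thm3}
For $X \geq 2$ one has
\begin{displaymath}
 \Big(\frac1X\int_X^{2X}|E(x)|^2dx\Big)^{1/2} \ll_{f,q} X^{1/2+\theta}\log X.
\end{displaymath}
\end{satz}

\textbf{Remarks:} 1) We do not prove the pointwise conjecture, nor do we save a fixed power of $X$ over $X^{2/3}$. The proof bounds a spectral sum and a short arithmetic sum by absolute values. We expect both bounds to be sharp up to a factor $(\log X)^{\varepsilon}$, so that further progress should require cancellation in one of these sums.\\

2) The vanishing of $c$ for generic pairs (compare \cite{TT} and \cite[\S 4]{KLW}) comes from a sieve bound for $\sum|a(q(n))|$. Bounds of this kind are known, see \cite{Hol, CY, Wo}.\footnote{The arXiv version of \cite{Bl} gives an example with $f \in S_5(12,\chi_{-4})$, $\Delta=-3$ and $c \neq 0$. This pair is generic. The discrepancy arises because the series $\sum e(3n^2z)$ used there has character $\chi_{12}$ rather than the trivial character.}\\

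3) The case $\Delta=0$ belongs to the theory of the symmetric square $L$-function, cf.\ \cite[\S 3]{Bl}, and is not considered here.\\

We describe the method. Following Sarnak \cite{Sa} and \cite{TT, KLW}, we view the sum as a Fourier coefficient of $V=F\bar\Theta$, where $F$ comes from $f$ and $\Theta$ is a theta series. We expand $V$ into eigenfunctions $u$ of half-integral weight. Everything then depends on the average size of $|\rho_u(-\Delta)\langle V,u\rangle|$, where $\rho_u(n)$ are the Fourier coefficients of $u$.

The exponent $2/3$ comes from a sharp mean square bound for $\langle V,u\rangle$. In integral weight such bounds are due to Good \cite{Go} and to Bernstein and Reznikov \cite{BR}. In our case $\Theta$ may be unbounded. We use instead that the raising operator $\mathcal{R}$ annihilates $\bar\Theta$. As a consequence, a generating series of the norms $\|\mathcal{R}^jV\|^2$ equals the integral of $|\Theta|^2$ against a circle average of the bounded function $|F|^2$. Positivity arguments of a similar kind appear in \cite{BR} and in the bootstrap method of \cite{KMP, A}.

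The logarithmic saving has two sources. First, the Hecke eigenvalues of $u$ are biased in different directions under the weights $|\rho_u(-\Delta)|^2$ and $|\langle V,u\rangle|^2$, so the Cauchy--Schwarz inequality can be improved. This idea is taken from the work of Chatzakos, Cherubini, Lester and Risager \cite{CCLR} on the hyperbolic circle problem, which builds on \cite{RS}. They measure the bias through twisted moments of $L$-functions, whereas we obtain it from Poincar\'e series and the equidistribution of large circles. Secondly, we remove the smoothing by a sieve bound and the Sato--Tate law, in the spirit of Rankin's treatment \cite{Ra} of $\sum_{n \leq X}a(n)$.

\section{Notation and Lemmas}

We fix a newform $g$ of weight $k \geq 2$ and level dividing $N$, whose character induces $\chi$. Its Hecke eigenvalues satisfy Deligne's bound $|\lambda(n)| \leq \tau(n)$, and we put $\lambda(x)=0$ for $x \notin \mathbb{N}$. We also fix positive integers $b,D,R$ with $b \mid D$ and a Dirichlet character $\psi$ modulo $R$. Let $h=-\Delta$ and
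\begin{equation}\label{am}
 a_m := \psi(m)\,\lambda\Big(\frac{b^2m^2+h}{D}\Big).
\end{equation}
In Section 3 the theorems will be reduced to sums of $a_m$. All implied constants may depend on these data and on $\varepsilon$. For primes $p$ write
\begin{displaymath}
 \chi_\Delta(p)=\Big(\frac{\Delta}{p}\Big), \qquad d_p := |\lambda(p)|^2-1-\chi_\Delta(p).
\end{displaymath}

\begin{lemma}\label{ST}
There are constants $\alpha,\beta$ such that, as $x \to \infty$,
\begin{displaymath}
\begin{split}
 \sum_{p \leq x}\frac{(1+\chi_\Delta(p))(1-|\lambda(p)|)}{p} &= (\alpha+o(1))\log\log x,\\
 \sum_{p \leq x}\frac{d_p^2}{p} &= (8\beta+o(1))\log\log x.
\end{split}
\end{displaymath}
They satisfy
\begin{displaymath}
\begin{array}{lll}
 \alpha \geq 1-8/(3\pi), & \beta=1/4, & \text{if $g$ has no complex multiplication,}\\
 \alpha \geq 1-2/\pi, & \beta=3/8, & \text{if $g$ has CM by a field other than $\mathbb{Q}(\sqrt\Delta)$,}\\
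 \alpha = 1-4/\pi, & \beta=1/8, & \text{if $g$ has CM by $\mathbb{Q}(\sqrt\Delta)$.}
\end{array}
\end{displaymath}
\end{lemma}

\textbf{Proof.} Suppose that $g$ has no CM. Then $|\lambda(p)|$ is distributed like $|2\cos\vartheta|$ with respect to $\frac2\pi\sin^2\vartheta\,d\vartheta$ on $[0,\pi]$, also when $p$ is restricted to a primitive residue class. Indeed, all symmetric powers of $g$ are cuspidal automorphic \cite{NTh}, so their twisted $L$-functions are holomorphic and non-zero on $\Re s=1$ by \cite{JS}. The means of $|\lambda(p)|$, $|\lambda(p)|^2-1$ and $(|\lambda(p)|^2-1)^2$ are therefore $8/(3\pi)$, $0$ and $1$. This gives the first line; the value of $\alpha$ doubles if $\Delta$ is a square.

If $g$ has CM, then $\lambda(p)=0$ at the primes inert in the CM field. At the split primes, Hecke's equidistribution theorem gives the uniform distribution of $\vartheta$, again in every admissible residue class. The three means over all primes are now $2/\pi$, $0$ and $2$, which gives the second line. In the last case only split primes contribute to either sum. Over these, $|\lambda(p)|$ has mean $4/\pi$ and $d_p^2=(2\cos2\vartheta)^2$ has mean $2$. \qed

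\begin{lemma}\label{short}
For large $x$ and $x^{1/3} \leq y \leq x$ one has
\begin{displaymath}
 \sum_{x<m \leq x+y}|a_m| \ll y(\log x)^{-\alpha+\varepsilon}.
\end{displaymath}
\end{lemma}

\textbf{Proof.} We use the following case of the theorem of Nair and Tenenbaum \cite{NT}. Let $G$ be multiplicative with $0 \leq G \leq \tau$. Let $q^* \in \mathbb{Z}[x]$ be a fixed polynomial with non-zero discriminant and no fixed prime divisor, having $\varrho(p)$ roots modulo $p$. Then, in the stated range,
\begin{displaymath}
 \sum_{x<m \leq x+y}G(|q^*(m)|) \ll y\exp\Big(\sum_{p \leq x}\frac{\varrho(p)(G(p)-1)}{p}\Big).
\end{displaymath}
Take $q^*(m)=(b^2m^2+h)/(b^2,h)$. Its values at $0$ and $1$ are coprime, and $\varrho(p)=1+\chi_\Delta(p)$ for almost all $p$. Put $G(p^j)=j+1$ if $p \mid D$ and $G(p^j)=|\lambda(p^j)|$ otherwise. Then $|a_m| \leq \tau(b^2)G(q^*(m))$ for large $m$, and Lemma \ref{ST} applies. \qed\\

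We turn to automorphic forms. Let $M=840\,b^2R^2ND|h|$ and $\Gamma=\Gamma_0(M)$. From now on $p$ denotes a prime not dividing $M$, so that $p \geq 11$, and $\ell$ denotes a positive integer coprime to $M$. With $\epsilon_d$ and $(\frac cd)$ as in \cite{Sh}, let
\begin{displaymath}
 j(\gamma,z)=\epsilon_d^{-1}\Big(\frac cd\Big)\Big(\frac{cz+d}{|cz+d|}\Big)^{1/2}, \qquad \gamma=\begin{pmatrix}*&*\\c&d\end{pmatrix} \in \Gamma.
\end{displaymath}
Given a \emph{type} $(\kappa,\xi)$, that is, a weight $\kappa \in \frac12\mathbb{Z}$ and an even character $\xi$ modulo $M$, we let $\Gamma$ act by
\begin{displaymath}
 (\phi|\gamma)(z)=\bar\xi(d)j(\gamma,z)^{-2\kappa}\phi(\gamma z).
\end{displaymath}
A $\Gamma$-invariant function is called automorphic, and we write its Fourier expansion as $\phi(z)=\sum_n\phi_n(y)e(nx)$. For functions invariant under a subgroup $\Gamma'$ of finite index, inner products and $L^r$-norms are taken with respect to the hyperbolic \emph{probability} measure on $\Gamma'\backslash\mathbb{H}$. They do not depend on the choice of $\Gamma'$. The average $\pr\phi$ of $\phi|\gamma$ over $\gamma \in \Gamma'\backslash\Gamma$ is the orthogonal projection of $\phi$ onto the automorphic functions.

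If $\phi$ is automorphic, then $\phi^{[\ell]}(z):=\phi(z/\ell^2)$ is invariant under $\Gamma\cap\Gamma^0(\ell^2)$. We define
\begin{displaymath}
 \cA_\ell\phi:=\pr\phi^{[\ell]}.
\end{displaymath}
This is the Hecke operator of the double coset of $\mathrm{diag}(1,\ell^2)$, divided by its degree, and it has norm at most $1$. For $\kappa \notin \mathbb{Z}$, the coset representatives in the proof of \cite[Theorem 1.7]{Sh} give
\begin{equation}\label{cosets}
\begin{split}
 p(p+1)\cA_p\phi(z)={}&\sum_{j\,(p^2)}\phi\Big(\frac{z+j}{p^2}\Big)+\xi(p)\epsilon_p^{2\kappa}\sum_{j=1}^{p-1}\Big(\frac{-j}{p}\Big)\phi\Big(z+\frac jp\Big)\\
 &+\xi(p)^2\phi(p^2z).
\end{split}
\end{equation}
Let $\psi(-1)=(-1)^\nu$ with $\nu \in \{0,1\}$, and put
\begin{displaymath}
 F(z)=y^{k/2}g(Dz), \qquad \Theta(z)=y^{\nu/2+1/4}\sum_{m \in \mathbb{Z}}\bar\psi(m)m^\nu e(b^2m^2z).
\end{displaymath}
These functions are automorphic of types $(k,\chi\chi_{-4}^k)$ and $(\nu+\frac12,\bar\psi\chi_{-4}^\nu)$, see \cite[\S 2]{Sh}. The function $F$ is bounded. In each cusp $\Theta$ grows at most like $y^{1/4}$, so $\|\Theta\|_3<\infty$.

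\begin{lemma}\label{hecke}
{\rm a)} If $p \nmid \ell$, then $\cA_\ell\cA_p=\cA_{\ell p}$. If $\kappa \notin \mathbb{Z}$, then $\cA_p^*=\bar\xi(p)^2\cA_p$, and
\begin{displaymath}
 \cA_\ell\cA_p=\frac{p}{p+1}\cA_{\ell p}+\frac{\xi(p)^2}{p(p+1)}\cA_{\ell/p} \qquad \text{for } p \mid \ell.
\end{displaymath}

{\rm b)} One has $\cA_\ell\Theta=\bar\psi(\ell)\ell^{-1/2}\Theta$, and for $j \geq 1$
\begin{displaymath}
 \cA_{p^j}F=\frac{\lambda(p^{2j})-\chi(p)\lambda(p^{2j-2})/p}{p^j(1+1/p)}\,F.
\end{displaymath}
\end{lemma}

\textbf{Proof.} a) If $p \nmid \ell$, the coset representatives defining $\cA_p$ can be chosen in $\Gamma_0(M\ell^2)$. Conjugation by $z \mapsto z/\ell^2$ takes them into $\Gamma$ and preserves the multiplier. Hence $(\cA_p\phi)^{[\ell]}$ is an average of $\Gamma$-translates of $\phi^{[\ell p]}$, which proves the first claim.

If $p \mid \ell$, replace $z$ by $z/\ell^2$ in \eqref{cosets}. The three groups of terms become integer translates of $\phi^{[\ell p]}$, $\phi^{[\ell]}$ and $\phi^{[\ell/p]}$. On applying $\pr$, the second group cancels and we get the recursion. Finally, $\cA_p^*\phi$ is the projection of $\phi(p^2z)$, and each of the $p(p+1)$ terms in \eqref{cosets} has projection $\cA_p\phi$. The last term gives the formula for the adjoint.

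b) Comparing Fourier coefficients in \eqref{cosets} yields $p(p+1)\cA_p\Theta=\bar\psi(p)(p^{3/2}+p^{1/2})\Theta$. The case of general $\ell$ follows from a). For $F$, the sum over all cosets of integral matrices of determinant $p^{2j}$ acts by $p^j\lambda(p^{2j})$. The imprimitive ones contribute $\chi(p)p^{j-1}\lambda(p^{2j-2})$, and there are $p^{2j}+p^{2j-1}$ primitive ones. \qed\\

For the rest of the paper we put $V:=F\bar\Theta$, and $(\kappa,\xi)$ denotes its type:
\begin{displaymath}
 \kappa=k-\nu-\tfrac12 \geq \tfrac12, \qquad \xi=\chi\psi\chi_{-4}^{k-\nu}.
\end{displaymath}
The function $V$ and its derivatives decay rapidly in all cusps. We also write
\begin{displaymath}
 \eta=\sgn(h)\frac\kappa2, \qquad \omega=\frac{k+\nu}{2}-\frac14, \qquad \mu=\omega-\eta+\frac12>0.
\end{displaymath}
By Lemma \ref{hecke}, the operators $\cT_p:=(p+1)\overline{\chi\psi}(p)\cA_p$ are self-adjoint and commute with each other. Evaluating the Gauss sum in \eqref{cosets}, we find
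\begin{equation}\label{Tp}
 (\cT_p\phi)_n(y)=\overline{\chi\psi}(p)\,p\,\phi_{np^2}\Big(\frac{y}{p^2}\Big)+\Big(\frac{-n}{p}\Big)\frac{\phi_n(y)}{\sqrt p}+\frac{\chi\psi(p)}{p}\phi_{n/p^2}(p^2y).
\end{equation}

Let $L=-y^2(\partial_x^2+\partial_y^2)+i\kappa y\partial_x$ be the Laplacian of weight $\kappa$. For bounded automorphic functions we write Parseval's identity (see \cite{Pr} or \cite[\S 4]{KLW}) in the form
\begin{equation}\label{parseval}
 \langle\phi,\phi'\rangle=\int\langle\phi,u\rangle\overline{\langle\phi',u\rangle}\,du.
\end{equation}
Here $\int du$ is the sum over an orthonormal basis of the discrete spectrum plus the integral over the unitary Eisenstein series. We have $Lu=(\frac14+t_u^2)u$ with $t_u \geq 0$ or $t_u \in i\mathbb{R}$, and
\begin{displaymath}
 u_h(y)=\rho_u(h)W_{\eta,it_u}(4\pi|h|y).
\end{displaymath}
The integral of $|\rho_u(h)|^2$ over a bounded range of $t_u$ is finite. The $\cT_p$ commute with $L$, and the spectrum of $L$ has finite multiplicity. After a unitary change of basis for each value of $t_u$, we may therefore assume that $\cT_pu=\lambda_u(p)u$ with $\lambda_u(p) \in \mathbb{R}$.

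There are finitely many $u$ with $t_u \notin \mathbb{R}$, and each of them is of one of two kinds:
\begin{itemize}
\item[(i)] $|t_u| \leq \theta/2$;
\item[(ii)] $u$ is obtained by raising a holomorphic modular form of weight $\kappa_0 \equiv \kappa \pmod 2$, where $1/2 \leq \kappa_0 \leq \kappa$. Then $it_u=\pm(\kappa_0-1)/2$, and $\rho_u(h)=0$ if $h<0$.
\end{itemize}
To see this, lower the weight of $u$ repeatedly. Either one meets a holomorphic form, or one arrives at weight $1/2$ or $3/2$. There the dichotomy is a consequence of the Shimura correspondence, see \cite[(2.8)]{Bl} and the discussion preceding it.

The main estimate of the paper concerns the quantities
\begin{displaymath}
 I(n):=\int_{n \leq t_u<n+1}|\rho_u(h)\langle V,u\rangle|\,t_u^{-\mu}\,du, \qquad n \in \mathbb{N}.
\end{displaymath}

\begin{prop}\label{key}
For $T \geq 1$, and with $\beta$ as in Lemma \ref{ST}, one has
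\begin{displaymath}
 \sum_{T \leq n<2T}I(n)^2 \ll T(\log 2T)^{-2\beta+\varepsilon}.
\end{displaymath}
\end{prop}

The proof is given in Section 4. We close this section with the identity linking $a_m$ to the spectrum; for $h>0$ compare \cite[\S\S 3--4]{KLW}.

\begin{lemma}\label{dirichlet}
Let $x_m=(m^2+\max(h,0)/b^2)^{1/2}$. There are a constant $C$ and numbers $a_m^*$, with $a_m^*=a_m(1+O(m^{-2}))$ for $m \geq 1$, such that for $\Re s=k$
\begin{displaymath}
 \sum_{\substack{m \geq 0\\ b^2m^2+h>0}}\frac{a_m^*}{x_m^{1/2+2s}}=C\Big(\frac{b^2}{|h|}\Big)^s\int\rho_u(h)\langle V,u\rangle\,G(s,t_u)\,du,
\end{displaymath}
where
\begin{displaymath}
 G(s,t)=\frac{\Gamma(s+it)\Gamma(s-it)}{\Gamma(s+\frac12-\eta)\Gamma(s+\omega)}.
\end{displaymath}
\end{lemma}

\textbf{Proof.} The Poincar\'e series formed from $y^{\bar s+1/2}e^{-2\pi|h|y}e(hx)$ is bounded. We apply \eqref{parseval} to $V$ and this series, and unfold. This gives $Z(V)=\int\langle V,u\rangle Z(u)\,du$, where
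\begin{displaymath}
 Z(\phi)=\int_0^\infty\phi_h(y)e^{-2\pi|h|y}y^{s-1/2}\frac{dy}{y}.
\end{displaymath}
By \cite[7.621.11]{GR} we have $Z(u)=\rho_u(h)(4\pi|h|)^{1/2-s}\Gamma(s+\omega)G(s,t_u)$. On the other hand,
\begin{displaymath}
 V_h(y)=y^{\omega+1/2}\sum_{m \in \mathbb{Z}}a_mm^\nu\Big(\frac{b^2m^2+h}{D}\Big)^{(k-1)/2}e^{-2\pi(2b^2m^2+h)y}.
\end{displaymath}
Since $2b^2m^2+h+|h|=2b^2x_m^2$, it follows that
\begin{displaymath}
 Z(V)=\Gamma(s+\omega)\sum_{m \in \mathbb{Z}}a_mm^\nu\Big(\frac{b^2m^2+h}{D}\Big)^{(k-1)/2}(4\pi b^2x_m^2)^{-s-\omega}.
\end{displaymath}
The summand is even in $m$, and $\nu+k-1-2\omega=-1/2$. The lemma follows. \qed

\section{Proof of Theorems 1, 2 and 3}

By linearity we may assume that $a(n)=\lambda(n/d)$ for a newform $g$ and some $d \mid N$. Put $b=(2q_2,q_1)$, $R=2q_2/b$ and $D=4q_2d$. With $m=Rn+q_1/b$ we have
\begin{displaymath}
 q(n)/d=(b^2m^2+h)/D.
\end{displaymath}
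The class $q_1/b$ modulo $R$ is primitive, so it can be detected by characters $\psi$ modulo $R$. Moving the endpoints of summation by $O(1)$ costs $O(X^\varepsilon)$. It is therefore enough to prove the three theorems with $a(q(n))$ replaced by the sequence \eqref{am}.

We write $\hat w(s)=\int_0^\infty w(x)x^{s-1}dx$ for the Mellin transform.

\begin{lemma}\label{sumformula}
There are a constant $c$ and coefficients $r_u^\pm$ with
\begin{equation}\label{ru}
 \int_{n \leq t_u<n+1}|r_u^\pm|\,du \ll n^{1/2}I(n) \qquad (n \in \mathbb{N})
\end{equation}
such that the following holds. Let $X$ be large and $1 \leq P \leq X^{1/2}$. Let $w$ be smooth, supported on $x \asymp X$, with $w^{(j)} \ll_j (P/X)^j$. Then
\begin{displaymath}
 \sum_ma_mw(m)=c\,\hat w(1)+\sum_\pm\int_{t_u \geq 1}r_u^\pm\,\hat w\Big(\frac12\pm2it_u\Big)du+O(X^{1/2+\theta}\log X).
\end{displaymath}
\end{lemma}

\textbf{Proof.} Since $x_m=m+O(1/m)$, the left-hand side equals $\sum a_m^*w(x_m)+O(1)$. By Mellin inversion and Lemma \ref{dirichlet}, the latter sum is
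\begin{equation}\label{mellin}
 \int\rho_u(h)\langle V,u\rangle\,\frac{C}{\pi i}\int_{(k)}\Big(\frac{b^2}{|h|}\Big)^sG(s,t_u)\,\hat w\Big(\frac12+2s\Big)ds\,du.
\end{equation}
Write $s=\sigma+iv$. Partial integration gives $\hat w(\frac12+2s) \ll_A X^{1/2+2\sigma}(1+|v|/P)^{-A}$. For $t \geq 0$ and $\sigma \in \{k,-2/3\}$, Stirling's formula gives
\begin{equation}\label{stirling}
 G(s,t) \ll \frac{\big((1+|v+t|)(1+|v-t|)\big)^{\sigma-1/2}}{(1+|v|)^{2\sigma+\mu-1}}\,e^{-\pi\max(t-|v|,0)}.
\end{equation}
Together with Proposition \ref{key}, this shows that \eqref{mellin} converges absolutely, which justifies the order of integration. For each $u$ we move the inner integral to $\sigma=-2/3$. By (i) and (ii) there are no poles on this line.

a) Let $t=t_u \geq 1$. We pass the simple poles $s=\pm it$, where $G$ has residue
\begin{displaymath}
 \frac{\Gamma(\pm2it)}{\Gamma(\frac12-\eta\pm it)\Gamma(\omega\pm it)} \ll t^{1/2-\mu}.
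\end{displaymath}
This defines $r_u^\pm$ and proves \eqref{ru}. On the new line, \eqref{stirling} implies
\begin{displaymath}
 t^\mu G(s,t) \ll (1+|v|)^{7/6}\big(1+\big||v|-t\big|\big)^{-7/6}e^{-\max(t-|v|,0)}.
\end{displaymath}
So the remaining integral is $\ll t^{-\mu}X^{-5/6}P^{7/6}(1+t/P)^{-2}$. By Proposition \ref{key}, these integrals contribute in total
\begin{displaymath}
 \ll X^{-5/6}P^{7/6}\sum_nI(n)\Big(1+\frac nP\Big)^{-2} \ll X^{-5/6}P^{13/6} \leq X^{1/4}.
\end{displaymath}

b) Over all other $u$, the function $|\rho_u(h)\langle V,u\rangle|$ has a finite integral, and $G \ll 1$ on the new line. This line therefore contributes $O(X^{-5/6}P)$, and it remains to consider the residues.

If $0 \leq t_u<1$, the integrand has the form $J(s)/(s^2+t_u^2)$, where $J$ is holomorphic in $\Re s>-1$ and $J'(s) \ll X^{1/2}\log X$ on the segment $[-i,i]$. The sum of the residues is a difference quotient of $J$ (or $J'(0)$ if $t_u=0$), hence $O(X^{1/2}\log X)$.

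Each of the finitely many forms of kind (i) contributes $O(X^{1/2+\theta})$.

For a form of kind (ii) we may assume $h>0$, so that $\eta=\kappa/2$. Then $\Gamma(s-\frac{\kappa_0-1}{2})/\Gamma(s+\frac12-\eta)$ is a polynomial, and the poles come from $\Gamma(s+\frac{\kappa_0-1}{2})$. We pass at most a simple pole at $s=1/4$ if $\kappa_0=1/2$, and one at $s=-1/4$ if $\kappa_0=3/2$. Poles of the first type give $c\,\hat w(1)$ with $c$ independent of $w$. Those of the second type give $O(1)$. \qed\\

\textbf{Proof of Theorem \ref{thm2}.} We may assume that $X$ is large. Write $\hat w(\frac12+2it)=X^{1/2+2it}W(t)$. Then $W$ is the Fourier transform of $y \mapsto w(Xe^y)e^{y/2}$, which is $O(1)$, has bounded support, and has second derivative $O(P^2)$. By Sobolev's inequality on unit intervals and Plancherel's theorem,
\begin{displaymath}
 \sum_{n \geq T}\max_{n \leq |t| \leq n+1}|W(t)|^2 \ll \int_{|t| \geq T}\big(|W(t)|^2+|W'(t)|^2\big)dt \ll \min\big(1,(P/T)^4\big).
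\end{displaymath}
By \eqref{ru}, the Cauchy--Schwarz inequality and Proposition \ref{key}, the range $T \leq t_u<2T$ in Lemma \ref{sumformula} contributes $\ll X^{1/2}T\min(1,(P/T)^2)$. Summing over $T=1,2,4,\ldots$ we obtain $O(X^{1/2}P)$. \qed\\

Applying this with a fixed bump function and comparing with Lemma \ref{short}, we see that
\begin{equation}\label{czero}
 c=0 \quad \text{if } \alpha>0.
\end{equation}
Next we remove the smoothing. Let $4 \leq P \leq X^{1/2}$. Choose a smooth function $w_0$ that equals $1$ on $[\frac12,1]$, has support in $[\frac12-\frac1P,1+\frac1P]$, and satisfies $w_0^{(j)} \ll_j P^j$. Integrating by parts once or twice gives
\begin{equation}\label{w0}
 \hat w_0(\tfrac12+2it) \ll |t|^{-1}(1+|t|/P)^{-1}.
\end{equation}
For $X \leq x \leq 2X$ we apply Lemma \ref{sumformula} with $w(y)=w_0(y/x)$. The two transition ranges are estimated by Lemma \ref{short}. We have $c\,\hat w(1)=cx/2+O(|c|X/P)$, and $c \ll (\log X)^{-\alpha}$ by \eqref{czero}. Hence
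\begin{equation}\label{sharp}
 \sum_{x/2<m \leq x}a_m-\frac{cx}{2}=x^{1/2}\Sigma(x)+O\Big(X^{1/2+\theta}\log X+\frac XP(\log X)^{-\alpha+\varepsilon}\Big),
\end{equation}
where
\begin{displaymath}
 \Sigma(x)=\sum_\pm\int_{t_u \geq 1}r_u^\pm\,\hat w_0(\tfrac12\pm2it_u)\,x^{\pm2it_u}du.
\end{displaymath}

\textbf{Proof of Theorem \ref{thm1}.} By \eqref{ru}, \eqref{w0} and Proposition \ref{key},
\begin{displaymath}
 \Sigma(x) \ll \sum_{T=2^j}\frac{T^{1/2}(\log2T)^{-\beta+\varepsilon}}{1+T/P} \ll P^{1/2}(\log P)^{-\beta+\varepsilon}.
\end{displaymath}
We choose $P=X^{1/3}(\log X)^{2(\beta-\alpha)/3}$. Since $1/2+\theta<2/3$, the right-hand side of \eqref{sharp} is then $\ll X^{2/3}(\log X)^{-(\alpha+2\beta)/3+\varepsilon}$. Summing over dyadic intervals, we get
\begin{displaymath}
 \sum_{m \leq X}a_m=cX+O\big(X^{2/3}(\log X)^{-(\alpha+2\beta)/3+\varepsilon}\big).
\end{displaymath}
In the first two cases of Lemma \ref{ST} we have $(\alpha+2\beta)/3 \geq \frac12-\frac{8}{9\pi}$, and $c=0$ by \eqref{czero}. In the third case $(\alpha+2\beta)/3=\frac{5}{12}-\frac{4}{3\pi}=-0.0077\ldots>-\frac{1}{100}$. \qed\\

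\textbf{Proof of Theorem \ref{thm3}.} We take $P=X^{1/2}$, so that the error term in \eqref{sharp} is $O(X^{1/2+\theta}\log X)$. In the variable $\log x$, we majorize the interval $[X,2X]$ by a non-negative function whose Fourier transform has small support. On expanding the square, only pairs $u,u'$ with $|t_u-t_{u'}| \leq 1$ remain. Thus \eqref{ru}, \eqref{w0} and Proposition \ref{key} give
\begin{displaymath}
 \int_X^{2X}|\Sigma(x)|^2\frac{dx}{x} \ll \sum_n\frac{I(n)^2}{n(1+n/P)^2} \ll \log X.
\end{displaymath}
Hence the left-hand side of \eqref{sharp} has root mean square $O(X^{1/2+\theta}\log X)$ on $[X,2X]$. We replace $x$ by $x/2^j$ and sum over $j \geq 0$, using the triangle inequality in $L^2$. \qed

\section{Proof of Proposition \ref{key}}

Each $I(n)$ is finite, so we may assume that $T$ is large. For $t_u \geq 1$ put
\begin{displaymath}
 A_u=\rho_u(h)\,t_u^{\eta-1/2}e^{-\pi t_u/2}, \qquad B_u=\langle V,u\rangle\,t_u^{-\omega}e^{\pi t_u/2}.
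\end{displaymath}
Then $I(n)$ is the integral of $|A_uB_u|$ over $n \leq t_u<n+1$. Let
\begin{displaymath}
 K=\lceil4\log\log T\rceil, \qquad z_0=T^{1/(100K)}.
\end{displaymath}
We consider polynomials $H$ in variables $x_p$, indexed by the primes $p \leq z_0$, $p \nmid M$. We write $H(u)$ for the value at $x_p=\lambda_u(p)$, and $H(\cT)$ for the operator obtained by substituting $x_p=\cT_p$. The notation $H \geq 0$ means that $H$ is non-negative at all real points.

A linear functional $\Lambda$ on these polynomials is called \emph{admissible} if $\Lambda(1)=1$, if $\Lambda(\prod x_p^{j_p})=\prod\Lambda(x_p^{j_p})$ is real for every monomial, and if
\begin{displaymath}
 \Lambda(x_p) \ll p^{-1/2}, \qquad \Lambda(x_p^2)=1+O(1/p), \qquad |\Lambda(x_p^j)| \leq 3^j,
\end{displaymath}
with absolute implied constants. One may think of $\Lambda$ as the expectation for independent bounded random variables. The next two lemmas describe the weights $|A_u|^2$ and $|B_u|^2$ by two such functionals with different means.

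\begin{lemma}\label{lemA}
There is an admissible $\Lambda_1$ with $\Lambda_1(x_p)=\chi_\Delta(p)/\sqrt p$ such that
\begin{displaymath}
 \int_{n \leq t_u<n+1}|A_u|^2H(u)\,du \ll \Lambda_1(H)
\end{displaymath}
for all $T \leq n<2T$ and all $H \geq 0$ of degree at most $2K$.
\end{lemma}

\textbf{Proof.} Let $Y=T^{1/4}$. Put $\varphi(y)=y^{1/2+in}$ for $Y \leq y \leq 2Y$ and $\varphi(y)=0$ otherwise. For $m \neq 0$ let $U_m$ be the sum of $\big(\varphi(|m|y)e(mx)\big)|\gamma$ over $\gamma \in \Gamma_\infty\backslash\Gamma$, where $\Gamma_\infty$ is the stabilizer of $\infty$. This is a bounded automorphic function, and unfolding gives
\begin{equation}\label{unfold}
 \langle\phi,U_m\rangle=\frac{1}{\vol(\Gamma\backslash\mathbb{H})}\int_0^\infty\phi_m(y)\,\overline{\varphi(|m|y)}\,\frac{dy}{y^2}.
\end{equation}
Let $e_\ell=\chi\psi(\ell)\ell^{-1}U_{h\ell^2}$. Since $\cT_p$ is self-adjoint, \eqref{Tp} and \eqref{unfold} show that
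\begin{equation}\label{jacobi}
 \cT_pe_\ell=\begin{cases}e_{\ell p}+\chi_\Delta(p)p^{-1/2}e_\ell, & p \nmid \ell,\\ e_{\ell p}+e_{\ell/p}, & p \mid \ell.\end{cases}
\end{equation}
Expand $H(\cT)e_1$ formally by these rules, and let $\Lambda_1(H)$ be the coefficient of $e_1$. The rule for $\cT_p$ involves only the exponent of $p$ in $\ell$, so $\Lambda_1$ factors over the primes. Moreover $\Lambda_1(x_p)=\chi_\Delta(p)/\sqrt p$, $\Lambda_1(x_p^2)=1+1/p$ and $|\Lambda_1(x_p^j)| \leq 2^j$. Thus $\Lambda_1$ is admissible.

Only indices $\ell \leq z_0^{2K}=T^{1/50}$ occur in the expansion, and these satisfy $|h|\ell^2 \leq Y$. If $y \geq 1$ and $\gamma \notin \Gamma_\infty$, then $\Im\gamma z<1$. So in the region $y \geq 1$ the series $U_{h\ell^2}$ reduces to the term $\gamma=1$. By \eqref{unfold} we conclude that $\langle e_\ell,e_1\rangle=0$ for these $\ell \neq 1$, and that $\|e_1\|^2=|h|\log2/\vol(\Gamma\backslash\mathbb{H})$. Therefore
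\begin{displaymath}
 \int|\langle u,e_1\rangle|^2H(u)\,du=\langle H(\cT)e_1,e_1\rangle=\Lambda_1(H)\|e_1\|^2.
\end{displaymath}

It remains to show that $|\langle u,e_1\rangle| \gg |A_u|$ when $t=t_u \in [n,n+1)$. By \cite[9.220]{GR},
\begin{displaymath}
 W_{\eta,it}(y)=\sum_\pm\frac{\Gamma(\mp2it)}{\Gamma(\frac12-\eta\mp it)}\,y^{1/2\pm it}\sum_{j \geq 0}c_j^\pm y^j, \qquad c_0^\pm=1.
\end{displaymath}
Whittaker's equation gives $j(j\pm2it)c_j^\pm=-\eta c_{j-1}^\pm+\frac14c_{j-2}^\pm$, with $c_{-1}^{\pm}=0$. By induction $|c_j^\pm| \leq t^{-j/2}$ for $t \geq \eta^2$. So both power series are $1+O(T^{-1/4})$ for $y \ll Y$. The two gamma quotients have the same modulus, which is $\asymp t^{\eta-1/2}e^{-\pi t/2}$. Finally,
\begin{displaymath}
 \Big|\int_Y^{2Y}y^{i(t-n)}\frac{dy}{y}\Big| \geq \frac12, \qquad \int_Y^{2Y}y^{-i(t+n)}\frac{dy}{y} \ll \frac1T.
\end{displaymath}
Inserting this into \eqref{unfold} gives the required lower bound. \qed\\

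Let $\|H\|$ be the number obtained from $H$ by replacing each coefficient by its absolute value and each $x_p$ by $p+1$.

\begin{lemma}\label{lemB}
There is an admissible $\Lambda_2$ with $\Lambda_2(x_p)=(|\lambda(p)|^2-1-1/p)/\sqrt p$ such that for all $H \geq 0$
\begin{displaymath}
 \int_{T \leq t_u \leq 3T}|B_u|^2H(u)\,du \ll T|\Lambda_2(H)|+T^{2/3}\|H\|.
\end{displaymath}
\end{lemma}

\textbf{Proof.} a) \emph{Definition of $\Lambda_2$.} Let $\ell$ be composed of primes $p \leq z_0$. By Lemma \ref{hecke}a we have $\overline{\chi\psi}(\ell)\cA_\ell=\pi_\ell(\cT)$ for a polynomial $\pi_\ell=\prod_{p^j\|\ell}\pi_{p^j}(x_p)$. The polynomials $C_j=p^j\pi_{p^j}$ are determined by
\begin{equation}\label{cheb}
 C_0=1, \qquad x_pC_0=(1+1/p)C_1, \qquad x_pC_j=C_{j+1}+C_{j-1} \quad (j \geq 1).
\end{equation}
The $\pi_\ell$ form a basis of the polynomial ring. By \eqref{cheb}, the product $\frac{x_p}{p+1}\pi_\ell$ is a combination of basis elements with non-negative coefficients of sum at most $1$. Hence
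\begin{equation}\label{ell1}
 H=\sum_\ell y_\ell\pi_\ell \qquad \text{with} \quad \sum_\ell|y_\ell| \leq \|H\|.
\end{equation}
Define $\Lambda_2$ on this basis by
\begin{equation}\label{Lambda2}
 \Lambda_2(\pi_\ell)\,\|F\|_2^2\|\Theta\|_2^2=\overline{\chi\psi}(\ell)\,\langle F^{[\ell]},F\rangle\,\overline{\langle\Theta^{[\ell]},\Theta\rangle}.
\end{equation}
By Lemma \ref{hecke}, $\Lambda_2(\pi_\ell)$ is multiplicative in $\ell$, and for $j \geq 1$
\begin{displaymath}
 \Lambda_2(C_j)=\frac{\bar\chi(p)^j\lambda(p^{2j})-\bar\chi(p)^{j-1}\lambda(p^{2j-2})/p}{p^{j/2}(1+1/p)}.
\end{displaymath}
This number is real, and its modulus is at most $(2j+1)p^{-j/2} \leq 1$. Since $\bar\chi(p)\lambda(p^2)=|\lambda(p)|^2-1$, the relations \eqref{cheb} give the stated value of $\Lambda_2(x_p)$. They also give $\Lambda_2(x_p^2)=1+O(1/p)$ and $|\Lambda_2(x_p^j)| \leq 2^j$. Thus $\Lambda_2$ is admissible.

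b) \emph{An identity.} Let $\mathcal{R}$ be the raising operator, which in weight $\kappa'$ is $\kappa'/2+2iy\,\partial/\partial z$. It obeys the product rule, commutes with $\phi \mapsto \phi^{[\ell]}$, and annihilates $\bar\Theta$. Hence $\mathcal{R}^jV^{[\ell]}=(\mathcal{R}^jF^{[\ell]})\overline{\Theta^{[\ell]}}$. The standard relations between Maa{\ss} operators (cf.\ \cite[\S 4]{DFI}) give, in weight $\kappa$,
\begin{displaymath}
 (\mathcal{R}^j)^*\mathcal{R}^ju=\Pi_j(t_u)u, \qquad \Pi_j(t):=\prod_{0 \leq n<j}\Big(t^2+\Big(\frac{\kappa+1}{2}+n\Big)^2\Big).
\end{displaymath}
By (i) and (ii), $\Pi_j(t_u)>0$ on the whole spectrum. Integration by parts and \eqref{parseval} yield
\begin{equation}\label{raise}
 \int\Pi_j(t_u)\pi_\ell(u)|\langle V,u\rangle|^2du=\overline{\chi\psi}(\ell)\,\big\langle\mathcal{R}^jF^{[\ell]}\cdot\overline{\mathcal{R}^jF},\ \Theta^{[\ell]}\bar\Theta\big\rangle.
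\end{equation}
If $\phi$ is holomorphic on $\mathbb{H}$ and $|\zeta|<1$, its Taylor expansion in the disc model reads
\begin{displaymath}
 \frac{y^{k/2}}{(1-\zeta)^k}\,\phi\Big(\frac{z-\bar z\zeta}{1-\zeta}\Big)=\sum_{j \geq 0}\mathcal{R}^j(y^{k/2}\phi)(z)\,\frac{\zeta^j}{j!},
\end{displaymath}
cf.\ \cite[Proposition 17]{Za}. The point $(z-\bar z\zeta)/(1-\zeta)$ has imaginary part $y(1-|\zeta|^2)/|1-\zeta|^2$. Put $r=1-T^{-2}$. As $\zeta$ runs over the circle $|\zeta|^2=r$, this point runs over the hyperbolic circle about $z$ whose radius $\varrho$ satisfies $\cosh(\varrho/2)=T$. Let $\mathcal{M}$ be the operator of averaging over circles of this radius. Parseval's identity on the circle gives
\begin{equation}\label{circle}
 \mathcal{M}(F^{[\ell]}\bar F)=(1-r)^k\sum_{j \geq 0}\frac{r^j}{j!^2}\,\mathcal{R}^jF^{[\ell]}\cdot\overline{\mathcal{R}^jF}.
\end{equation}
Define $\Omega(t):=(1-r)^k\sum_jr^j\Pi_j(t)/j!^2$. From \eqref{raise} and \eqref{circle} we obtain
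\begin{equation}\label{identity}
 \int\Omega(t_u)\pi_\ell(u)|\langle V,u\rangle|^2du=\overline{\chi\psi}(\ell)\,\big\langle\mathcal{M}(F^{[\ell]}\bar F),\ \Theta^{[\ell]}\bar\Theta\big\rangle.
\end{equation}
For $\ell=1$ the interchange of summation and integration is justified by positivity, and both sides are at most $\|F\|_\infty^2\|\Theta\|_2^2$. For general $\ell$ it follows by dominated convergence, using $|\pi_\ell(u)| \leq 1$ on the left and the Cauchy--Schwarz inequality in \eqref{circle} on the right.

c) \emph{The right-hand side of \eqref{identity}.} The function $\phi=F^{[\ell]}\bar F-\langle F^{[\ell]},F\rangle$ has weight zero and mean zero on a congruence quotient of $\mathbb{H}$, and $\|\phi\|_\infty \leq 2\|F\|_\infty^2$. By Selberg's theorem \cite{Se}, the Laplace spectrum on functions of mean zero lies in $[3/16,\infty)$. On this spectrum $\mathcal{M}$ acts by the Legendre function $P_{-1/2+it}(\cosh\varrho)$, which is bounded by $P_{-1/4}(\cosh\varrho) \ll e^{-\varrho/4} \ll T^{-1/2}$. Therefore
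\begin{displaymath}
 \|\mathcal{M}\phi\|_3 \leq \|\mathcal{M}\phi\|_2^{2/3}\|\phi\|_\infty^{1/3} \ll T^{-1/3}.
\end{displaymath}
Also $\|\Theta^{[\ell]}\bar\Theta\|_{3/2} \leq \|\Theta\|_3^2$. Both bounds are uniform in $\ell$, because we use probability measures. By H\"older's inequality and \eqref{Lambda2}, the right-hand side of \eqref{identity} equals $\Lambda_2(\pi_\ell)\|F\|_2^2\|\Theta\|_2^2+O(T^{-1/3})$. With \eqref{ell1} we conclude that
\begin{equation}\label{twisted}
 \int\Omega(t_u)H(u)|\langle V,u\rangle|^2du=\Lambda_2(H)\|F\|_2^2\|\Theta\|_2^2+O(T^{-1/3}\|H\|).
\end{equation}

d) \emph{A lower bound for $\Omega$.} Let $T \leq t \leq 3T$ and $T^2 \leq j \leq 2T^2$, and put $x=j+(\kappa+1)/2$. Then $r^j \gg 1$, $\Gamma(x)^2/j!^2 \asymp j^{\kappa-1}$, and
\begin{displaymath}
 \Pi_j(t)=\frac{|\Gamma(x+it)|^2}{|\Gamma(\frac{\kappa+1}{2}+it)|^2}, \qquad \frac{|\Gamma(x+it)|^2}{\Gamma(x)^2}=\prod_{n \geq 0}\Big(1+\frac{t^2}{(x+n)^2}\Big)^{-1} \gg 1.
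\end{displaymath}
Keeping only these $j$ and using Stirling's formula, we get
\begin{displaymath}
 \Omega(t) \gg T^{-2k}\cdot T^{2\kappa}\cdot t^{-\kappa}e^{\pi t} \asymp T^{-1}t^{-2\omega}e^{\pi t}.
\end{displaymath}
Thus $|B_u|^2 \ll T\,\Omega(t_u)|\langle V,u\rangle|^2$ for $T \leq t_u \leq 3T$. The integrand in \eqref{twisted} is non-negative, so the lemma follows. \qed\\

To separate the two functionals we use the linear polynomial $Q$ and the truncated hyperbolic cosine $\mathcal{E}$ given by
\begin{displaymath}
 Q=\sum_{p \leq z_0}\frac{d_p}{\sqrt p}\,x_p, \qquad \mathcal{E}(x)=\sum_{j=0}^K\frac{(x/2)^{2j}}{(2j)!}.
\end{displaymath}
Note that $|d_p| \leq 4$. Since $\log\log z_0 \sim \log\log T$, Lemma \ref{ST} gives
\begin{equation}\label{variance}
 \mathcal{V}:=\sum_{p \leq z_0}\frac{d_p^2}{p}=(8\beta+o(1))\log\log T.
\end{equation}

\begin{lemma}\label{lemE}
{\rm a)} If $\Lambda$ is admissible, then $\Lambda\big(\mathcal{E}(Q-\Lambda(Q))\big) \ll Ke^{\mathcal{V}/8}$.

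{\rm b)} If $x,x' \in \mathbb{R}$ and $|x-x'| \leq K$, then $\mathcal{E}(x)\mathcal{E}(x') \geq \frac{1}{16}e^{|x-x'|/2}$.
\end{lemma}

\textbf{Proof.} a) The entire function $\sum_j\Lambda\big((Q-\Lambda(Q))^j\big)\zeta^j/j!$ factors over the primes $p \leq z_0$. On $|\zeta|=1/2$ the factor at $p$ is $1+\zeta^2d_p^2/(2p)+O(p^{-3/2})$, so the product is $O(e^{\mathcal{V}/8})$. By Cauchy's inequality for Taylor coefficients, each of the $K+1$ terms of $\Lambda(\mathcal{E}(Q-\Lambda(Q)))$ is $O(e^{\mathcal{V}/8})$.

b) For $|x| \leq K$ we have $\cosh(x/2)-\mathcal{E}(x) \leq \sum_{j>K}(e/4)^{2j} \leq 1/2$, and hence $\mathcal{E}(x) \geq \frac14e^{|x|/2}$. As $\mathcal{E}$ increases with $|x|$, it follows that $\mathcal{E}(x) \geq \frac14e^{\min(|x|,K)/2}$ for all real $x$. Under our assumption, $\min(|x|,K)+\min(|x'|,K) \geq |x-x'|$. \qed\\

We can now finish the proof of Proposition \ref{key}. Let $H_i=\mathcal{E}(Q-\Lambda_i(Q))$ for $i=1,2$. These polynomials are non-negative and have degree at most $2K$. By Lemmas \ref{lemA} and \ref{lemB},
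\begin{displaymath}
 \Lambda_2(Q)-\Lambda_1(Q)=\sum_{p \leq z_0}\frac{d_p(d_p-1/p)}{p}=\mathcal{V}+O(1).
\end{displaymath}
This lies in $[0,K]$ for large $T$, because $1 \leq 8\beta \leq 3$. So Lemma \ref{lemE}b gives $H_1(u)H_2(u) \gg e^{\mathcal{V}/2}$ for every $u$. By the Cauchy--Schwarz inequality,
\begin{displaymath}
 I(n)^2 \ll e^{-\mathcal{V}/2}\int_{n \leq t_u<n+1}|A_u|^2H_1(u)\,du\ \int_{n \leq t_u<n+1}|B_u|^2H_2(u)\,du.
\end{displaymath}
For $T \leq n<2T$, the first integral is $O(Ke^{\mathcal{V}/8})$ by Lemmas \ref{lemA} and \ref{lemE}a. We sum the second integral over $n$ and apply Lemmas \ref{lemB} and \ref{lemE}a. Since $\|Q-\Lambda_2(Q)\| \leq z_0^2$ for large $T$, we have $\|H_2\| \leq \mathcal{E}(z_0^2) \ll z_0^{4K}=T^{1/25}$. Altogether,
\begin{displaymath}
 \sum_{T \leq n<2T}I(n)^2 \ll e^{-\mathcal{V}/2}\,Ke^{\mathcal{V}/8}\big(TKe^{\mathcal{V}/8}+T^{2/3+1/25}\big) \ll TK^2e^{-\mathcal{V}/4}.
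\end{displaymath}
By \eqref{variance} this is $O(T(\log T)^{-2\beta+\varepsilon})$, as claimed. \qed

\end{document}
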